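\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\sym}{\mathcal S_n}
\newcommand{\alt}{\mathcal A_n}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Kernel types and regular semigroups]{Transversals for a Single Kernel Type and Approximate Multiple Transitivity, with Applications to Regular Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a partition of the integer $n$ into $k$ parts. A group $G\le\sym$ has the $\pi$-universal transversal property if it can move every $k$-set to a section of every set partition of type $\pi$.

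We prove that there is an absolute constant $k_0$ such that, for $k_0\le k\le n/2$, a transitive group having this property for even one $\pi$ is alternating, symmetric, or a group of Lie type acting on a class of maximal parabolic subgroups. Every family in this list occurs for every $k$. We deduce that approximate $k_0$-transitivity implies approximate $k$-transitivity for all $k$, and we classify the sequences of groups concerned. Among transitive groups, they are exactly those which generate a regular semigroup with every map whose kernel classes have positive density.

The proof includes a theorem on invariants of the non-parabolic maximal subgroups of groups of Lie type, uniform in the rank and the characteristic.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A permutation group $G$ on a set $X$ of size $n$ and a singular map $a$ on $X$ generate a semigroup $\gen{a,G}$ whose group of units is $G$. Regularity has been the main test of how far $G$ controls this semigroup. (An element $b$ is \emph{regular} if $b=bcb$ for some $c$ in the semigroup, and the semigroup is regular if each element is.) The question is combinatorial: $a$ is regular in $\gen{a,G}$ precisely when some element of $G$ carries the image of $a$ to a section of its kernel \cite[Lemma 6.1]{AC}.

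Ara\'ujo, Mitchell and Schneider \cite{AMS} found the groups for which $\gen{a,G}$ is always regular. Ara\'ujo and Cameron showed that the maps of one rank already impose severe restrictions.

\begin{thm}[\cite{AC}]\label{old}
Let $n\ge11$ and $6\le k\le (n+1)/2$. Then $\gen{a,G}$ is regular for all $a$ of rank $k$ if and only if $\alt\le G$.
\end{thm}

Ara\'ujo, Bentz and Cameron \cite{ABC} went on to treat the maps with a prescribed image. Both papers depend on kernels with $k-1$ singleton classes, which force $G$ to have very few orbits on $(k-1)$-sets. Problem 6 of \cite{AC} asks what happens when we prescribe the \emph{kernel type}, that is, the list of class sizes. Problem 9 asks the same about idempotent generation, which is studied for a given rank in \cite{AC2}. When all classes are large the earlier methods do not apply, and we shall see that $G$ need not even be $2$-homogeneous.

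Let $\pi$ be a partition of $n$ with $k$ parts. We say that $G$ has the \emph{$\pi$-universal transversal property} (\emph{$\pi$-ut}) if, for every $k$-set $S$ and every partition of $X$ of type $\pi$, some image $Sg$ is a section of the partition. Equivalently, every $a$ of kernel type $\pi$ is regular in $\gen{a,G}$.

We call $G$ a \emph{parabolic group over $\F_q$} if it is almost simple, its socle $T$ is of Lie type over $\F_q$, and $T$ is transitive with a maximal parabolic subgroup as point stabilizer. Twisted groups are allowed; for the Suzuki and Ree groups, $q$ is the odd power of $2$ or $3$ which defines them. Here is our main result.

\begin{thm}\label{main}
There is an absolute constant $k_0$ with the following property. Let $\pi$ be any partition of $n$ into $k$ parts, where $k_0\le k\le n/2$. If a transitive group $G\le\sym$ has the $\pi$-ut property, then $\alt\le G$ or $G$ is parabolic.
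\end{thm}

Intransitive groups are dealt with in Proposition \ref{trans}. In contrast with Theorem \ref{old}, no family of parabolic groups can be removed by increasing $k_0$.

\begin{thm}\label{mix}
For each $k$ there are $C,c>0$ such that the following holds for every parabolic group $G$ over $\F_q$, of any rank. If $x_1,\dots,x_k$ are distinct points and $A_1,\dots,A_k\subseteq X$, then
\begin{equation}\label{disc}
\Bigl|\Pr_{g\in G}(x_ig\in A_i\text{ for all }i)-\prod_{i=1}^k\frac{|A_i|}n\Bigr|
\end{equation}
is at most $Cq^{-c}$. In particular, for $q$ large in terms of $k$, the group $G$ has the $\pi$-ut property whenever all $k$ parts of $\pi$ are at least $nq^{-c/2k}$.
\end{thm}

A lower bound of this shape on the parts is needed. The $\pi$-ut property implies $|G|\prod\pi_i\ge\binom nk$. So if $\mathrm{PGL}(2,q)$ has it and $k-1$ parts equal $s$, then $s$ is at least of order $nq^{-3/(k-1)}$.

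Call a sequence of permutation groups \emph{approximately $k$-transitive} if the maximum of \eqref{disc}, over all distinct points and all subsets, tends to $0$. The two theorems lead to an exact classification. It is an approximate counterpart of the fact that $6$-transitive groups are alternating or symmetric.

\begin{thm}\label{seq}
Let $G_i$ be transitive groups of degrees $n_i\to\infty$. The following are equivalent.
\begin{enumerate}
\item For every $\delta>0$ and all large $i$, the semigroup $\gen{a,G_i}$ is regular whenever all kernel classes of $a$ have size at least $\delta n_i$.
\item For every $\delta>0$ and all large $i$, the semigroup $\gen{a,G_i}\setminus G_i$ is idempotent generated for all such $a$.
\item The sequence is approximately $k_0$-transitive.
\item The sequence is approximately $k$-transitive for every $k$.
\item For every $q_0$ and all large $i$, either $G_i$ contains the alternating group of degree $n_i$, or it is parabolic over a field with at least $q_0$ elements.
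\end{enumerate}
\end{thm}

We summarize the ingredients and their sources.
\begin{enumerate}
\item Linear relations among the points of a $k$-set defeat all kernel types at once (Section \ref{class}). This is the mechanism of Ledrappier's example in ergodic theory \cite{Led}.
\item To find such relations we show that every non-parabolic maximal subgroup of a large group of Lie type has an invariant of bounded level (Theorem \ref{inv}). The closest earlier work is the proof of Larsen's conjecture by Guralnick and Tiep \cite{GT}. In positive characteristic their theorem gives invariant subspaces, whereas we need fixed vectors.
\item Theorem \ref{mix} is proved by contracting a configuration to a panel of the building (Section \ref{exc}). We use the PET induction of Bergelson \cite{Be} in a nilpotent setting, as in Leibman \cite{Lei}, and the degree lowering method of Peluse \cite{Pe} and Peluse--Prendiville \cite{PP}. Averaging over a Borel subgroup was used for a different mixing problem by Tao \cite{Ta}.
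\end{enumerate}

Theorem \ref{main} depends on the classification of finite simple groups. We do not compute $k_0$, and we do not determine the exact set of admissible $\pi$ for an individual parabolic group. Maps act on the right, and $\E$ denotes an average.

\section{The classification of the groups with the $\pi$-ut property}\label{class}

In this section $G$ has the $\pi$-ut property, $\pi$ has $k\le n/2$ parts, and $k$ is large.

\subsection{General observations}

\begin{lem}\label{meet}
Let $A_1,\dots,A_m$ be disjoint sets of size at least $2n/k$, where $m\le k/2$. Then every $k$-set has an image meeting all of them.
\end{lem}

\begin{proof}
The $m$ smallest parts of $\pi$ are at most $2n/k$. So some partition of type $\pi$ has a class inside each $A_i$.
\end{proof}

\begin{lem}\label{pattern}
There is an absolute constant $\epsilon>0$ such that, if $S$ is a $k$-set and $Q_1,\dots,Q_{2k}$ are disjoint sets of size at least $n/10k$, then there are more than $e^{\epsilon k}$ different \emph{patterns} $\{i:Sg\cap Q_i\ne\emptyset\}$ with $g\in G$. In particular $k<\epsilon^{-1}\log|G|$.
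\end{lem}

\begin{proof}
Put $m=\lfloor k/40\rfloor$. Draw $20m$ of the $Q_i$ at random without replacement, and unite them in successive batches of $20$. Each draw misses a given pattern with conditional probability at least $1/4$. So that pattern meets every batch with probability at most $(1-4^{-20})^m<e^{-\epsilon k}$, where $\epsilon=4^{-20}/100$. But by Lemma \ref{meet}, whatever the outcome, some pattern meets every batch. For the last assertion take any $2k$ disjoint sets of size $\lfloor n/2k\rfloor$.
\end{proof}

The inequality $k<\epsilon^{-1}\log|G|$ will be called the \emph{order bound}.

Say that a $k$-set $S$ is \emph{$c$-flat} if there are a prime $p$, a non-constant function $f:X\to\F_p$, and $D\le k^{3/4}$ functions $v_j:S\to\mathbb Z$ with $|v_j|\le k^c$, such that each function $s\mapsto f(sg)$, $g\in G$, is a linear combination of the $v_j$ modulo $p$.

\begin{lem}\label{flat}
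If $G$ is primitive, $k\le n/40$, and $k$ is large in terms of $c$, then there is no $c$-flat $k$-set.
\end{lem}

\begin{proof}
Suppose that $S$ is $c$-flat. Let $\mathcal M$ be the $\F_p$-space spanned by the translates of $f$. By primitivity it separates points. Each $\phi\in\mathcal M$ colours $x$ with $\lfloor3\phi(x)/p\rfloor$, where $0\le\phi(x)<p$. If $x\ne y$ and $\phi$ is random, then $\phi(x)-\phi(y)$ is uniform in $\F_p$. With probability at least $1/4$ it lies in $[p/3,2p/3]$, and then $x$ and $y$ have different colours.

Choose $t=O(\log k)$ with $(3/4)^t\le1/40k$, and take the common refinement of $t$ independent random colourings. The expected number of ordered pairs in a common cell is at most $n+n^2/40k\le n^2/20k$. So for some choice, at most $n/2$ points lie in cells larger than $n/10k$. Uniting the other cells greedily, we obtain disjoint sets $Q_1,\dots,Q_{2k}$ with sizes between $n/10k$ and $n/5k$.

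On $S$, the colouring given by a member of $\mathcal M$ has the form $\lfloor3\sum_j\theta_jv_j(s)\rfloor$ modulo $3$, with $\theta\in[0,1)^D$. It is determined by the position of $\theta$ relative to $N\le k(6Dk^c+1)$ half-spaces, so there are at most $(N+1)^D$ possibilities. As $\mathcal M$ is $G$-invariant, the number of patterns is at most $(N+1)^{Dt}=\exp O_c(k^{3/4}\log^2k)$. This contradicts Lemma \ref{pattern}.
\end{proof}

There are two main sources of flat sets.

\begin{lem}\label{source}
Let $f:X\to\F_p$ be non-constant, and let $k$ be large in terms of $c$. There is a $c$-flat $k$-set in each of the following situations.
\begin{enumerate}
\item An elementary abelian $p$-subgroup $E\le G$ has an orbit $xE$ of length at least $k$, and for every $g\in G$ the function $e\mapsto f(xeg)$ is a polynomial of degree at most $c$ on the $\F_p$-space $E$.
\item $X=\Delta^m$, and each translate of $f$ depends on at most $l$ coordinates, where $l\le2$ and $l<m$.
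\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a subgroup $\F_p^a$ of $E$ acting freely on $x$, with $a=\lceil\log_pk\rceil$. Use $k$ of its elements whose coordinates lie in $\{0,\dots,\min(p,k)-1\}$, and let the $v_j$ be the monomials of degree at most $c$. There are at most $(a+1)^c$ of these.

(2) Choose $A\subseteq\Delta$ of size $\min(|\Delta|,\lceil k^{1/(l+1)}\rceil)$, and the least $j$ with $|A|^j\ge k$. Then $j\le m$. Take $S\subseteq A^j\times\{\text{point}\}$. At most $(j|A|)^l\le k^{3/4}$ indicator functions are needed.
\end{proof}

\subsection{Transitivity}

\begin{prop}\label{trans}
If $G$ is intransitive, then it fixes a point and is transitive on the others. There it has the $\pi'$-ut property, where $\pi'$ is obtained by reducing the largest part of $\pi$ by $1$.
\end{prop}

\begin{proof}
Suppose that $Y$ is invariant and $2\le|Y|\le n/2$. If $|Y|\le k$, take $S\supseteq Y$ and put two points of $Y$ in one class. Otherwise take $S\subseteq Y$ and put the smallest class outside $Y$. In neither case is an image of $S$ a section. This proves the first assertion. For the second, add the fixed point to the reduced class.
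\end{proof}

\subsection{Primitivity}

\begin{prop}\label{prim}
If $G$ is transitive, then it is primitive.
\end{prop}

\begin{proof}
Suppose that there are blocks of imprimitivity of size $b$, with $1<b<n$. If $b\ge k$, take $S$ inside a block, and split the blocks into two sets each covering at least $n/3$ points. This contradicts Lemma \ref{meet}. So $b<k$, and we take $S$ to contain $\lfloor k/b\rfloor$ whole blocks.

Let $b\ge3$. A partition of type $\pi$ has at least $(n-k)/2$ disjoint pairs lying within classes. Place such pairs in as many different blocks as possible. If $b\ge4$ every block receives one, and if $b=3$ all but at most $k/6$ do. So no image of $S$ is a section.

Let $b=2$. If $\pi$ has fewer than four odd parts, we can put all blocks but one inside classes, and we are done. Otherwise the largest class has at least three points, and there are three other classes of odd size. Make each of the latter a union of blocks together with one point whose partner lies in the largest class. An image of $S$ which is a section must meet two of these three classes in whole blocks of the image. It then meets the largest class twice, a contradiction.
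\end{proof}

\subsection{Modules of bounded level}

Let $T$ be simple of Lie type over $\F_q$, of characteristic $p$. Fix a large absolute constant $d_0$. We say that $T$ has \emph{high rank} if it is classical of dimension $d\ge d_0$, and \emph{low rank} otherwise.

In low rank put $\hat T=T$, and let $\cE$ be the set of all elementary abelian $p$-subgroups of $T$.

In high rank let $\hat T$ be the matrix group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ covering $T$, and let $V$ be its natural module over $\overline\F_p$. (Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic.) With $j=\lfloor d/2\rfloor-1$, there is a subgroup $J=\mathrm{SL}(j,q)$ acting on $V$ as the sum of its natural module, the dual, and a trivial module. Let $E_1$ and $E_2$ be the groups of transvections of $J$ with a given centre and with a given axis. Let $\cE$ consist of their images under $\mathrm{Aut}(T)$; we identify $p$-subgroups of $T$ with their lifts to $\hat T$.

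An $\overline\F_p\hat T$-module has \emph{level at most $c$} if its matrix entries are polynomials of degree at most $c$ on each $E\in\cE$, viewed as an $\F_p$-space. Equivalently, the module is annihilated by all products $(e_0-1)\cdots(e_c-1)$ with $e_i\in E$. Level is subadditive on tensor products, and is not increased by subquotients, duals or Frobenius twists. It never exceeds the dimension.

In high rank, the whole exterior algebra $\bigwedge V$ has level at most $2$. Indeed an element of $E$ acts on $V$ as a product of two transvections $1+N$, with each $N$ of rank at most one and additive in the element, and the minors of $1+N$ are affine functions of $N$.

The next theorem is proved in Section \ref{invsec}.

\begin{thm}\label{inv}
There is an absolute constant $c$ with the following property. Let $G$ be almost simple with a sufficiently large socle $T$ of Lie type. Let $H$ be a maximal subgroup of $G$ such that $H\cap T$ is proper and not parabolic, and let $\hat H$ be the preimage of $H\cap T$ in $\hat T$. Then some module of level at most $c$ contains a vector fixed by $\hat H$ but not by $\hat T$.
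\end{thm}

\begin{lem}\label{orbit}
In any non-trivial transitive action of $T$, some $E\in\cE$ has an orbit of length $\gg q^{1/2}$ in low rank, and at least $q^{d/40}$ in high rank.
\end{lem}

\begin{proof}
Gluck \cite{Gl} proved that $|\chi(t)|/\chi(1)=O(q^{-1/2})$ for $t\ne1$ and $\chi$ non-trivial and irreducible. So non-identity elements fix a proportion $O(q^{-1/2})$ of the points. In low rank, apply the orbit-counting lemma to a group $E$ of order at least $q$.

In high rank choose a point whose stabilizer $K$ in $J$ is proper. If $K$ fixes a proper non-zero subspace, then a conjugate of $E_1$ or $E_2$ moves that subspace to at least $q^{j/2}$ places. If $K$ is irreducible, then $|J:K|\ge q^{j^2/4}$, by the orders of the maximal subgroups \cite{Li}. Now $J$ is a product of four unitriangular groups, and so of $4j$ conjugates of $E_1$. Hence one of these conjugates has an orbit of length at least $q^{j/16}$.
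\end{proof}

We have $\log|\mathrm{Aut}(T)|=O(\log q)$ in low rank and $O(d^2\log q)$ in high rank. So, once $d_0$ and $|T|$ are large, these orbits are much longer than $\epsilon^{-1}\log|\mathrm{Aut}(T)|$.

\subsection{Completion of the proof of Theorem \ref{main}}

Suppose that $G$ is transitive, is not parabolic, and does not contain $\alt$. It is primitive by Proposition \ref{prim}, so $|G|<50n^{\sqrt n}$ by \cite{Ma}. The order bound gives $k\le n/40$. By Lemma \ref{flat}, it is enough to find a $c$-flat $k$-set with $c$ absolutely bounded. We follow the O'Nan--Scott theorem \cite{DiMo}. Sporadic socles do not arise, since $n$ is large.

\case{Case: $G$ is affine}
Apply Lemma \ref{source}(1) to the translation group and a linear function.

\case{Case: $G$ preserves a product structure $\Delta^m$, $m\ge2$}
Apply Lemma \ref{source}(2), with $l=1$, to the indicator of a given value of the first coordinate.

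\case{Case: $G$ is of simple diagonal type, with socle $T^m$}
The points are cosets $[t_1,\dots,t_m]$ of the diagonal, and we identify $X$ with $T^{m-1}$ by setting $t_1=1$. If $m\ge4$, apply Lemma \ref{source}(2), with $l=2$, to the indicator of $t_1=t_2$.

If $m\le3$, then $T$ is large and $k=O(\log|T|)$. Put $f=f_0(t_1^{-1}t_2)$, and apply Lemma \ref{source}(1) with $E$ in the first factor, which acts freely. For alternating $T$, let $E$ be generated by a maximal set of disjoint $3$-cycles, and let $f_0$ be an entry of the permutation matrix. For $T$ of Lie type, take $E\in\cE$ of largest order, and let $f_0$ be a non-constant $\F_p$-linear function of the matrix entries on the adjoint module (low rank) or on $V\otimes V^*$ (high rank).

\case{Case: the socle is $\mathcal A_m$}
Suppose first that $X$ is the set of $r$-subsets, with $2\le r<m/2$. Let $f(x)$ indicate whether $1\in x$. If $m\le k^{3/4}$, every $k$-set is flat. Otherwise use subsets consisting of $r-2$ fixed letters and two of $\lceil2\sqrt k\rceil$ further letters.

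In the other cases the stabilizer $H$ of a point $x$ is transitive on letters. It is not $6$-homogeneous \cite{DiMo}; let $\mathcal O$ be an $H$-orbit on $6$-sets. Define $f(xg)\in\F_3$ to indicate whether $\{1,\dots,6\}\in\mathcal Og$. If $E$ is generated by disjoint $3$-cycles, then $f(xeg)$ depends on at most six coordinates of $e$, and so has degree at most $12$.

Since $k=O(m\log m)$, it remains to make $|xE|$ exponential in $m$. If $H$ is primitive, take $\lfloor m/3\rfloor$ cycles and use $|H|<50m^{\sqrt m}$. If $H$ preserves a partition, take $\lfloor m/6\rfloor$ cycles, each meeting at least two blocks, and all fixing a chosen letter of every block. Then $E\cap H=1$.

\case{Case: the socle $T$ is of Lie type, and $T_x$ is not parabolic}
Take the vector $w$ given by Theorem \ref{inv}. Put $f(xt)=\xi(wt)$, where $\xi$ is an $\F_p$-linear form chosen to make $f$ non-constant. For $y\in X$ and $g\in G$ we have $yeg=(yg)e^g$, and $\cE$ is $G$-invariant. So Lemmas \ref{orbit} and \ref{source}(1) apply.

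\case{Case: $T_x$ is parabolic but not maximal}
Here we contradict Lemma \ref{meet} directly. The points are flags of the building with two or three vertices, whose types are permuted transitively by $G$. Each vertex lies in at least $q$ such flags, and in at least $q^{d/2-1}$ in high rank. By the order bound, there is a $k$-set $S$ of flags with a common vertex.

Colour the vertices red and blue at random, and let $A_1$ and $A_2$ be the sets of wholly red and wholly blue flags. Almost all pairs of flags are disjoint, so $\E|A_1||A_2|\ge n^2/65$. For some colouring both sets have size at least $n/65$. No image of $S$ meets both. \qed

\section{Invariants of maximal subgroups}\label{invsec}

We prove Theorem \ref{inv}. By an \emph{invariant} of a subgroup of $\hat T$ we mean a vector, in a module of absolutely bounded level, which is fixed by the subgroup but not by $\hat T$.

\subsection{Low rank}

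Here we find an invariant in a module of bounded dimension. If that is impossible, there are examples $(G_i,H_i)$ in which the least dimension required tends to infinity. Write $T_i=(\bG_i^{F_i})'$ with $\bG_i$ adjoint; we may assume that the root system is fixed. An ultraproduct of the $\bG_i$ is a simple algebraic group $\bG$ over an algebraically closed field. The ultraproduct of the $T_i$ is Zariski dense in $\bG$, since $q_i\to\infty$. Let $\mathbf M$ be the Zariski closure of the ultraproduct of the $H_i\cap T_i$.

Suppose that $\mathbf M=\bG$. By Larsen and Pink \cite[Theorem 0.5]{LP}, for almost all $i$ the group $H_i\cap T_i$ lies between $\bG_i^{F'}$ and its derived group, for some Steinberg endomorphism $F'$. Let $\mathfrak g$ be the adjoint module and $\mathfrak g'$ its twist by $F'$. The identity map in $\mathrm{Hom}(\mathfrak g,\mathfrak g')$ has stabilizer $\bG_i^{F'}$. This does not contain $T_i$, since otherwise $T_i=T_i'\le H_i$. So we have invariants in bounded dimension, a contradiction.

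Suppose that $\mathbf M$ is proper and $\mathbf M^\circ$ is reductive, possibly trivial. Then $\bG/\mathbf M$ is affine, so $\mathbf M$ is the stabilizer of a vector in a finite-dimensional rational module. By \L o\'s's theorem this again gives invariants in bounded dimension for almost all $i$.

Finally suppose that $\mathbf M$ has a non-trivial unipotent radical. The Borel--Tits construction attaches to this radical a canonical proper parabolic subgroup of $\bG$, which is an ultraproduct of parabolic subgroups $\mathbf P_i$. Every automorphism of $T_i$ extends to $\bG_i$ as a product of an inner, a graph and a field map. So any sequence of elements $h_i\in H_i$, and also the sequence $F_i$, induces a group automorphism of $\bG$ which is a Zariski homeomorphism and preserves $\mathbf M$. Hence $\mathbf P_i$ is stable under $F_i$ and $H_i$ for almost all $i$. By maximality $H_i\cap T_i=\mathbf P_i\cap T_i$ is parabolic, contrary to hypothesis.

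\subsection{High rank: geometric subgroups}

From now on $T$ has high rank. Then $\hat T$ is perfect and has no proper subgroup of index at most $d^2$.

\begin{lem}\label{tools}
The group $\hat H$ has an invariant in each of the following situations.
\begin{enumerate}
\item It permutes a linearly independent set $\mathcal B$ of at most $d^2$ vectors, not all fixed by $\hat T$, in a module of bounded level.
\item A subgroup of index at most $6$ in $\hat H$ has an invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\sum_{b\in\mathcal B}b^{\otimes3}$. Its contractions are the linear combinations of the $b\otimes b$, and those of rank one determine the lines $\gen b$. If $\hat T$ fixed the tensor, it would permute these lines, hence fix each of them, and hence fix each $b$.

(2) Let $w_1,\dots,w_s$ be the $\hat H$-orbit of the invariant, and take $\prod(1+w_i)$ in the symmetric algebra. By unique factorization its stabilizer permutes the $w_i$, and so is not $\hat T$.
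\end{proof}

We use Aschbacher's theorem in the form \cite[Theorem 1.2.1]{KL}. The non-parabolic geometric subgroups are handled as follows.
\begin{itemize}
\item In $\mathcal C_1$, the group $\hat H$ fixes a non-trivial projection in $\mathrm{End}(V)$, or a non-singular vector in characteristic $2$.
\item In $\mathcal C_2$ and $\mathcal C_3$, it permutes the projections of a direct decomposition of $V$. Use Lemma \ref{tools}(1).
\item In $\mathcal C_4$ and $\mathcal C_7$, it permutes the factors of a decomposition $V=\bigotimes V_i$. So it permutes the operators on $V\otimes V$ which exchange the two copies of one factor. These are linearly independent, and each determines the subalgebra $\mathrm{End}(V_i)$, which $\hat T$ does not normalize. Use Lemma \ref{tools}(1).
\item In $\mathcal C_6$, it normalizes a group $R$ of symplectic type. So it permutes the $d^2$ linearly independent operators $y\otimes y^{-1}$ with $y\in R/Z(R)$. Use Lemma \ref{tools}(1).
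\item In $\mathcal C_5$ and $\mathcal C_8$, one possibility is that $\hat H$ fixes a quadratic form which $\hat T$ does not. Otherwise $\hat H$, but not $\hat T$, preserves up to scalars an isomorphism $\beta$ from $V$ to a Frobenius twist of $V$ or $V^*$. Take $\beta\otimes\beta^{-1}$.
\end{itemize}

\subsection{High rank: the remaining subgroups}

Now $\hat H$ normalizes a quasisimple group $L$ which is irreducible on $V$ and is not a classical group with natural module $V$. As $d$ is large, $L/Z(L)$ is a large alternating group or a large group of Lie type.

Let $\bG=\mathrm{SL}(V)$ if $T$ is linear or unitary, $\bG=\mathrm{SO}(V)$ if $T$ is orthogonal and $p$ is odd, and $\bG=\mathrm{Sp}(V)$ otherwise. Let $W$ be the simple $\bG$-module whose highest weight is the fundamental weight $\omega_j$. For $\mathrm{SL}(V)$ we allow any $j$ with $d/3\le j\le d/2$. For the others we put $\rho=\lfloor d/2\rfloor$ and $j=2\lfloor\rho/3\rfloor$.

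The module $W$ is a subquotient of $\bigwedge^jV$, so it has level at most $2$. The orbit of its highest weight shows that $\dim W\ge2^{d/2}$. It is simple for $\hat T$ by Steinberg's restriction theorem. (When $p=2$, this module for $\mathrm{Sp}(V)$ stays simple on $\mathrm{SO}(V)$; see \cite[4.1]{Se}.) By Schur's lemma, it suffices to find a \emph{non-scalar endomorphism of $W$ commuting with $\hat H$}.

\case{Case: $L$ is of Lie type in characteristic $p$}
Factorize $V$ by Steinberg's tensor product theorem, using the special isogeny for $B_2$, $F_4$ and $G_2$ when there is one; see \cite[\S5.4]{KL}. The factorization is unique, so $\hat H$ permutes the factors. If there are two or more, we argue as for $\mathcal C_7$.

Otherwise $V$ is a twist of a restricted module for a simple algebraic group $\bL$, with $L\le\bL\le\bG$. The automorphisms of $L$ stabilizing $V$ come from algebraic automorphisms of $\bL$. So a subgroup of index at most $6$ in $\hat H$ lies in $\bL Z(\bG)$. By Lemma \ref{tools}(2), we need only a non-scalar $\bL$-endomorphism of $W$.

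Seitz's classification \cite[Theorem 1]{Se} shows that, for large $d$, a simple closed subgroup of $\bG$ which is irreducible on both $V$ and $W$ is one of $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$. Thus $W$ has a proper simple $\bL$-submodule $D$. The Chevalley involution $\iota$ of $\bL$ sends each simple module to its dual. In particular $V^\iota\cong V^*$. Hence $\iota$ extends to $\bG$, as a conjugate of inverse transposition or as conjugation by an isometry, and so $W^\iota\cong W^*$. Therefore $D^*\cong D^\iota$ embeds in $W^*$, and $D$ is a quotient of $W$. The composite $W\to D\to W$ is the required endomorphism.

\case{Case: $L/Z(L)=\mathcal A_m$ and $d<2^{m/9}$}
We first check that $V$ extends to a module for $\mathcal S_m$. Faithful modules for the double cover are too large \cite[5.3.6]{KL}. For $p=2$, a module which does not extend has dimension at least $2^{(m-6)/4}$ \cite[Proposition 4.1]{KST}.

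For odd $p$, a module which does not extend induces to a simple module $D^\lambda\cong D^\lambda\otimes\mathrm{sgn}$. This is a composition factor of the permutation module on $(m-\lambda_1)$-tuples. So a common eigenvector of $\lfloor m/2\rfloor$ disjoint transpositions is negated by at most $m-\lambda_1$ of them. By the sign twist it is also fixed by at most that many. Hence $m-\lambda_1\ge(m-1)/4$. But $2d\ge2^{(m-\lambda_1)/2}$ by \cite[Theorem 5.1]{GLT}, a contradiction.

Thus $V$ extends, and $\hat H$ lies in $\mathcal S_m$ modulo scalars. Simple $\mathcal S_m$-modules are self-dual, and it follows that $W$ is a self-dual $\mathcal S_m$-module. If $d\ge m^2/4$, then $\dim W>m!$, so $W$ has a proper simple submodule. This is also a quotient, and we finish as before.

If $d<m^2/4$, then $V$ is the fully deleted permutation module \cite[5.3.5]{KL}. Now $\hat H$ permutes the operators $(t-1)^{\otimes3}$, where $t$ is a transposition. Under $V\cong V^*$ these are the tensors $\pm(e_a-e_b)^{\otimes6}$. They are linearly independent, because $\prod_{i=3}^5(x_1-x_i)\prod_{i=6}^8(x_2-x_i)$ is non-zero at $e_a-e_b$ exactly when $\{a,b\}=\{1,2\}$. Lemma \ref{tools}(1) applies.

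\medskip
In the cases which are left, our endomorphism will be a sum of block idempotents. In all of them $\log|L|=O(\log^2d)$; for groups of Lie type this follows from the Landazuri--Seitz bounds \cite[5.3.9]{KL}. Also $|Z(L)|=O(\log d)$, so we may choose $j$ to make $Z(L)$ trivial on $W$.

Let $\varphi$ and $\psi$ be the Brauer characters of $V$ and $W$. For $p$-regular $h\in L$ put
\[
\ell(h)=(d-|\varphi(h)|)^{1/2}.
\]

\begin{lem}\label{char}
For an absolute constant $c>0$, we have $|\psi(h)|/\psi(1)=O(d\,e^{-c\ell(h)^2})$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_N$ lie in the unit disc, let $e_i$ be their $i$th elementary symmetric function, and put $\beta=i/N$. Extract the coefficient of $t^i$ from $\prod(1-\beta+\beta tz_a)$. Since $\binom Ni\beta^i(1-\beta)^{N-i}\ge1/(N+1)$, we obtain
\[
\frac{|e_i|}{\binom Ni}\le(N+1)\max_{|t|=1}\prod_a|1-\beta+\beta tz_a|\le(N+1)\exp\Bigl(-\beta(1-\beta)\bigl(N-\bigl|\textstyle\sum z_a\bigr|\bigr)\Bigr).
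\]
For $\mathrm{SL}(V)$, take the $z_a$ to be the complex lifts of the eigenvalues of $h$.

Otherwise the weights of $W$ lie in $\{0,\pm1\}^\rho$. Those with $i$ non-zero entries form one Weyl orbit, of total multiplicity at most $2^{\rho+1}\binom\rho i$. The orbits with $i<\rho/20$ contribute $O(2.5^\rho)$ to the dimension, whereas $\dim W\ge2^j\binom\rho j\gg3^\rho/\rho$. The average value at $h$ of any other orbit is $e_i/\binom\rho i$, where the $z_a$ are the real parts of the $\rho$ pairs of eigenvalues. Here $1/20\le\beta\le2/3$ and $\rho-|\sum z_a|\ge\ell(h)^2/2-1$. The lemma follows.
\end{proof}

Call $h$ \emph{spread} if $\ell(h)\ge d^{1/4}$. By Lemma \ref{char}, spread elements satisfy $|\psi(h)|\le|L|^{-20}\psi(1)$.

On a $p'$-subgroup, $V$ lifts to a unitary representation, and $2\ell(h)^2=\min_{|\zeta|=1}\|h-\zeta\|^2$ in the Hilbert--Schmidt norm. So $\ell(gh)\le\ell(g)+\ell(h)$ on such a subgroup.

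If $h$ is non-central, then $L$ is generated by at most $\log_2|L|$ conjugates of $h$. By irreducibility, each eigenspace of $h$ has codimension at least $d/\log_2|L|$. The average of $|\varphi|^2$ on $\gen h$ is the sum of the squares of the eigenspace dimensions. Therefore
\begin{equation}\label{power}
\ell(h^i)\gg d^{1/2}/\log d\quad\text{for some }i.
\end{equation}
In particular, $\ell(h)\ge2d^{1/4}$ if $h$ is non-central of order at most $d^{1/5}$.

\case{Case: $L/Z(L)=\mathcal A_m$ and $d\ge2^{m/9}$}
Element orders are $\exp O(\sqrt{m\log m})$, so all non-central $p$-regular elements are spread. Hence $\psi$ has positive inner product with every projective indecomposable character of $\mathcal A_m$. That is, every simple $\mathcal A_m$-module is a composition factor of $W$. Since $\mathcal A_m$ has more than one $p$-block \cite{Ha}, the principal block idempotent is non-scalar on $W$. It commutes with $\hat H$.

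\case{Case: $L$ is of Lie type in characteristic $r\ne p$}
We claim that every non-central $p$-regular element $h$ of a proper parabolic subgroup of $L$ is spread. The use of commutators follows Gluck \cite{Gl}.

First let $u\ne1$ be unipotent; we show that $\ell(u)\ge2d^{1/4}$. If the rank of $L$ exceeds a suitable constant, or if $r\le3$, then $u$ has order at most $d^{1/5}$. Otherwise a bounded number of commutations in a Sylow $r$-subgroup lead from $u$ to a long root element $v\ne1$, and each at most doubles $\ell$. Every element of $\F_r$ is a sum of two squares, so every power of $v$ is a product of at most two conjugates of $v$ lying in $\gen v$. Now apply \eqref{power} to $v$.

For general $h$, let $Q$ be the unipotent radical of the parabolic subgroup. Either $h\in QZ(L)$, or $[h,u]\ne1$ for some $u\in Q$. As $\gen hQ$ is a $p'$-group, the claim follows.

Replace $L$ by its simply connected cover $\bL^F$. Let $\mathcal U$ be the set of irreducible constituents of the Deligne--Lusztig characters $R_{\mathbf S}(\vartheta)$ with $\vartheta$ of $p$-power order. By Brou\'e and Michel \cite{BM} (see also \cite[\S2]{KM}), $\mathcal U$ is a union of $p$-blocks. It is stable under automorphisms, so its idempotent $e$ commutes with $\hat H$. We show that $0\ne We\ne W$.

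Let $\mathbf S$ be an $F$-stable maximal torus, let $t$ be a $p'$-element of $S=\mathbf S^F$, and put $C=C_L(t)$. For a class function $\chi$ on the $p$-regular elements define
\[
\chi_S(t)=\frac{|S|}{|C|}\sum_{u\in C\ \mathrm{unipotent}}Q_S^C(u)\chi(tu),
\]
where $Q_S^C$ is the Green function. Its values are integers of modulus at most $|L|$, and $Q_S^C(1)\ne0$. For an ordinary character, the character formula \cite[12.2]{DM} gives $\chi_S(t)=\sum_\vartheta\langle\chi,R_{\mathbf S}(\vartheta)\rangle\vartheta(t)$. All $\vartheta$ occurring for an irreducible $\chi$ are geometrically conjugate, so they have the same order. Thus $\chi_S$ is constant on $S_{p'}$ if $\chi\in\mathcal U$, and has sum zero on $S_{p'}$ if $\chi\notin\mathcal U$.

Brauer characters in a block are integer combinations of its ordinary characters. So $We=W$ would make every $\psi_S$ constant, and $We=0$ would give every $\psi_S$ sum zero.

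If $u\ne1$, then $tu$ centralizes $u$, so it lies in a proper parabolic subgroup and is spread. Hence for central $t$ we have $\psi_S(t)=\psi_S(1)$ and $|\psi_S(1)|\ge\psi(1)/2|L|$. For spread $t$ we have $|\psi_S(t)|\le|L|^{-4}\psi(1)$.

If $\mathbf S$ lies in an $F$-stable Borel subgroup, all non-central $t$ are spread. The sum of $\psi_S$ is then non-zero, so $We\ne0$. Next, $|L/Z(L)|$ has a prime divisor other than $p$ and $r$. So by \eqref{power} there is a spread semisimple $p'$-element $t$. On a torus containing $t$, the function $\psi_S$ is not constant. Hence $We\ne W$, and Theorem \ref{inv} is proved. \qed

\section{The Exceptional Cases}\label{exc}

We now prove Theorem \ref{mix}. Averaging over cosets, we may assume that $G=T$ is simple, and we may assume that $q$ is large. Functions take values in the closed unit disc unless a norm is displayed. A quantity is \emph{negligible} if it is $O(q^{-c})$, and \emph{almost all} means all but a negligible proportion. Constants depend only on $k$, except in \S\ref{bdd}, where they may also depend on the rank.

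A \emph{configuration} is a tuple $\bx=(x_0,\dots,x_k)$ with $x_i\ne x_0$ for $i>0$. Put
\[
\Lambda(f_0,\dots,f_k)=\E_{g}\prod_{i=0}^kf_i(x_ig),\qquad \mu(\bx)=\sup\{|\Lambda(f_0,\dots,f_k)|:\E f_0=0\}.
\]
Repeated points can be merged. By induction on $k$, it suffices to show that $\mu(\bx)$ is always negligible. We say that $\bx$ \emph{reduces} to a configuration $\bx'$ of bounded length if $\mu(\bx)^{O(1)}$ is at most $O(\mu(\bx'))$ plus a negligible quantity.

\subsection{Some general results}

Regard $X$ as the set of vertices of one type $\alpha$ in the building of $T$. An $\alpha$-panel is a maximal set of chambers differing only in that vertex. The first lemma uses the angle method, as in \cite{Ka}.

\begin{lem}\label{pairs}
If $y\ne z$ and $\E f=0$, then $|\E_gf'(yg)f(zg)|\le\sigma\|f'\|_2\|f\|_2$, where $\sigma=O(q^{-1/4})$ with an absolute constant.
\end{lem}

\begin{proof}
On functions of chambers, let $P_s$ be averaging over $s$-panels, and put $Q_s=1-P_s$. These projections commute when $s,t$ are not adjacent in the diagram. Otherwise the spectrum of a generalized polygon shows that the cosine of the angle between their images is at most $\gamma=2q^{-1/2}$. So $Q_sQ_t+Q_tQ_s\ge-\gamma(Q_s+Q_t)$. A node has at most three neighbours, so $\Delta=\sum Q_s$ satisfies $\Delta^2\ge(1-3\gamma)\Delta$. Its kernel consists of the constants, and $\Delta f=Q_\alpha f$. Hence $\|P_\alpha f\|_2^2\le3\gamma\|f\|_2^2$.

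Take a shortest gallery from $y$ to $z$. The average in the lemma pairs $f'$ with the image of $f$ under the product of the normalized adjacency operators along this gallery. The operator applied first has type $\alpha$, and differs from $P_\alpha$ by at most $1/q$ in norm. The others have norm at most $1$.
\end{proof}

\begin{lem}\label{restrict}
Let $\bx$ lie in an orbit $Y$ of a subgroup $K$, with $|Y|\ge q$. If $\mu(\bx)$ is negligible for the action of $K$ on $Y$, then it is negligible for $T$.
\end{lem}

\begin{proof}
Average over each coset $Kg$, after subtracting from $f_0$ its mean $m(g)$ on $Yg$. By Lemma \ref{pairs}, $\E_g|m(g)|^2\le1/|Y|+\sigma$.
\end{proof}

Fix a finite field $\F$ with $|\F|\ge q$, and an automorphism $\tau\mapsto\tau^\theta$ with exponent $1\le\theta\le\sqrt{3|\F|}$. A \emph{$\theta$-polynomial} is a polynomial over $\overline\F$ in variables ranging over $\F$ and their $\theta$th powers, each counted with degree one. By the Schwartz--Zippel lemma, a $\theta$-polynomial of bounded degree which is non-zero somewhere is non-zero almost everywhere.

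A \emph{graded group} is a finite group $N$ with coordinate functions $N\to\overline\F$ which separate points and vanish at $1$. Each has a weight in $\{1,\dots,D\}$, with $D$ bounded. We require each coordinate of weight $w$ of a product or inverse to be an ordinary polynomial in the coordinates of the factors, homogeneous of weight $w$.

Let $\cP_m$ be the set of maps $\F\to N$ whose coordinates of weight $w$ are $\theta$-polynomials of degree at most $w-m$. It is a group, and $\cP_{D+1}=1$. Moreover
\begin{equation}\label{diff}
r\in\cP_m\quad\Longrightarrow\quad r(\tau+h)r(\tau)^{-1}\in\cP_{m+1}\quad\text{for each }h\in\F.
\end{equation}
Indeed, a coordinate of weight $w$ of this expression has degree at most $w-m$ in $(\tau,h)$, and vanishes when $h=0$. Write $\partial_hp(\tau)=p(\tau+h)^{-1}p(\tau)$, and let $\mathcal C$ denote complex conjugation.

\begin{lem}\label{pet}
Let $N$ act on the left on a finite set $Y$, and let $p_1,\dots,p_k\in\cP_m$. There are a bounded $s$ and maps $c_\omega(\tau;h)\in N$, for $\omega\in\{0,1\}^s$ and $h\in\F^s$, such that all functions $F_i$ on $Y$ satisfy
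\[
\Bigl|\E_{y,\tau}F_0(y)\prod_{i=1}^kF_i(p_i(\tau)y)\Bigr|^{2^s}\le\E_{h}\E_{y,\tau}\prod_\omega\mathcal C^{|\omega|}F_0(c_\omega(\tau;h)y).
\]
The coordinates of $c_\omega$ are $\theta$-polynomials of bounded degree, $c_0=1$, and $c_\omega(\,\cdot\,;h)\in\cP_{m+1}$. For each $\omega\ne0$ there are $i$ and $l$ such that $c_\omega=\partial_{h_i}p_l$ when the other entries of $h$ are zero.
\end{lem}

\begin{proof}
Suppose that some factors share a map $p$, which we call the pivot. Substitute $p(\tau)^{-1}y$ for $y$, apply the Cauchy--Schwarz inequality in $y$, and substitute back. These factors disappear. Each other factor, with map $p'$, has two descendants: itself, and its conjugate with map
\[
p'(\tau+h)p(\tau+h)^{-1}p(\tau)=r(\tau+h)r(\tau)^{-1}p'(\tau),\qquad r=p'p^{-1}.
\]
By \eqref{diff}, if $p'\in\cP_jp$, then both descendants lie in $\cP_{j+1}p'$.

We claim that a bounded set of factors with maps in one coset of $\cP_j$ can be removed, together with all its descendants, in boundedly many steps, using only those factors and descendants as pivots. For $j=D+1$ one step suffices. In general all pivots stay in the given coset, so the descendants of any one factor stay in one coset of $\cP_{j+1}$. By downward induction we can remove the descendants of the first factor, then those of the second, and so on. The order of the steps does not depend on the values of the parameters $h$.

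Apply this to $F_1,\dots,F_k$. The factor $F_0$ has map $1$, so its descendants $c_\omega$ lie in $\cP_{m+1}$. For the last assertion choose $i$ with $\omega_i=1$. Steps with parameter zero merely duplicate maps, so the pivot at step $i$ is then one of the $p_l$.
\end{proof}

\begin{cor}\label{move}
Let $N\le T$ be graded, with the stabilizer of $x_0$ in $N$ defined by linear equations in the coordinates. Let $\lambda:\F^*\to N_T(N)$ be such that conjugation by $\lambda(\tau)$ multiplies each coordinate of weight $w$ by a monomial of degree $w$ in $\tau,\tau^\theta$. Suppose that $\lambda$ fixes $x_0$, and that $x_i=y_iu_i$ for $i\ge1$, where $\lambda$ fixes $y_i$, $u_i\in N$ and $x_0u_i\ne x_0$. Then $\bx$ reduces to a configuration in $x_0N$.
\end{cor}

\begin{proof}
Put $p_i(\tau)=\lambda(\tau)^{-1}u_i\lambda(\tau)$ and $p_i(0)=1$. Then $p_i\in\cP_0$ and $x_i\lambda(\tau)g=y_ip_i(\tau)g$. The value $\tau=0$ contributes negligibly, so Lemma \ref{pet}, with $Y=T$, leads to the tuples $(x_0c_\omega)_\omega$. Since $\partial_{-1}p_l(1)=u_l$ moves $x_0$, for $\omega\ne0$ we have $x_0c_\omega\ne x_0$ for some $(\tau,h)$, and hence for almost all.
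\end{proof}

\subsection{The groups of rank one}\label{one}

Let $\tilde T$ be $\mathrm{PGL}(2,q)$, $\mathrm{PGU}(3,q)$, $\mathrm{Sz}(q)$ or ${}^2G_2(q)$, so that $|\tilde T:T|\le3$. Then
\[
\Bigl|\E_{g\in T}\prod f_i(x_ig)\Bigr|^2\le3\,\E_{h\in T}\E_{g\in\tilde T}\prod f_i(x_ig)\overline{f_i(x_ihg)},
\]
and almost always no $x_ih$ equals $x_0$. So we may work with $\tilde T$, and with distinct $x_i$.

We recall the standard coordinates; see \cite[\S7.7]{DiMo} and \cite{DW}. Take $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. In the four cases take $\theta=1,q,\sqrt{2q},\sqrt{3q}$ and $D=1,2,2,3$. Then $X=\{\infty\}\cup U$, where $U$ is given by the first $D$ coordinates of the law
\[
(a,b,c)(a',b',c')=(a+a',\ b+b'+aa'^\theta,\ c+c'+ab'-ba'-aa'^{\theta+1}).
\]
In the unitary case we impose $b+b^\theta=a^{1+\theta}$. The stabilizer of $\infty$ is generated by the right multiplications and the automorphisms
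\[
\delta_\tau(a,b,c)=(\tau a,\tau^{1+\theta}b,\tau^{2+\theta}c),\qquad\tau\in\F^*.
\]
There is an element $\nu$ exchanging $\infty$ and $1$. For $u\in U\setminus\{1\}$, the first coordinate of $u\nu$ is $A(u)=R(u)/Q(u)$, where $R$ and $Q$ are $\theta$-polynomials of bounded degree and $Q(u)\ne0$. It satisfies $A(\delta_\tau u)=A(u)/\tau^*$, where $\tau^*=\tau^\theta$ in the unitary case and $\tau^*=\tau$ otherwise.

Give $a,a^\theta,b,c$ the weights $1,1,2,3$. We condition $\Lambda$ on no $x_ig$ being $\infty$, which changes it negligibly. We prove the following by induction on $j$.
\begin{quote}
$(M_j)$ If each $f_i$ depends only on the first $j$ coordinates, then $\Lambda(f_0,\dots,f_k)-\prod\E f_i$ is negligible.
\end{quote}
Statement $(M_0)$ is trivial, and $(M_D)$ is what we want. Assume $(M_{j-1})$. Let $N$ be the quotient of $U$ given by the first $j$ coordinates, and $Z$ the central subgroup of $N$ on which the first $j-1$ vanish. For functions on $N$ put $\Delta_hf(u)=f(u)\overline{f(uh)}$. Define the Gowers norms along $Z$ (see \cite[Chapter 11]{TV}) by
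\[
\|f\|_{U^s}^{2^s}=\E_{u\in N}\E_{h\in Z^s}\Delta_{h_1}\cdots\Delta_{h_s}f(u).
\]

\case{Step 1}
\emph{For a bounded $s$, $|\Lambda|^{O(1)}$ is at most $O(\|f_0\|_{U^s})$ plus a negligible quantity.}

Averaging over cosets of the stabilizer of $\infty$ expresses $\Lambda$ as an average of the quantities
\[
\E_{\sigma,\tau\in\F^*}\E_{u\in N}\,f_0(\delta_\sigma u)\prod_{i\ge1}f_i\bigl(\delta_\sigma(\delta_\tau(v_i)u)\bigr).
\]
By $2$-transitivity, each $v_i$ is the image in $N$ of a uniform element of $U\setminus\{1\}$.

Call $p\in\cP_m$ \emph{non-degenerate} if some $(j-m)$-fold derivative $\partial_{h_1}\cdots\partial_{h_{j-m}}p$ is not identically $1$. For $1\ne z\in Z$, the $j$-fold derivative of $\tau\mapsto\delta_\tau(z)$ is $z$ multiplied by
\[
-h_1,\qquad h_1h_2^\theta+h_1^\theta h_2,\qquad\text{or}\qquad-2(h_1^\theta h_2h_3+h_1h_2^\theta h_3+h_1h_2h_3^\theta),
\]
which is not identically zero. So $\tau\mapsto\delta_\tau(v)$ is degenerate for at most one $v$ in each coset of $Z$. We may therefore assume that all our maps are non-degenerate.

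Apply Lemma \ref{pet}. By its last assertion, each $c_\omega$ with $\omega\ne0$ is non-degenerate in $\cP_1$ for some $h$, and hence for almost all $h$. After $j$ applications of the lemma, the maps with $\omega\ne0$ are non-degenerate members of $\cP_j$, that is, constants $z_\omega\in Z\setminus\{1\}$. Their distribution does not depend on $\sigma$. We are left to bound
\[
\E_\sigma\Bigl|\E_uf_0(u)\prod_{\omega\ne0}\mathcal C^{|\omega|}f_0(\delta_\sigma(z_\omega)u)\Bigr|.
\]
Now $Z$ is one-dimensional over $\F$ or $\F_q$, and the $\delta_\sigma$ act on it as a subgroup of index at most $2$ in the scalars. At the cost of a constant factor, we may average over all scalars. On each coset of $Z$ this is a linear pattern $z,\ z+\sigma z_\omega$, weighted by a function of $\sigma$. The generalized von Neumann inequality bounds it by $\|f_0\|_{U^s}$.

\case{Step 2}
\emph{Suppose that $f_i(uz)=\chi_i(z)f_i(u)$ for characters $\chi_i$ of $Z$, and that some $\chi_l\ne1$. Then $\Lambda$ is negligible.}

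Let $j=1$. Then $f_i$ is a multiple of $\chi(\xi_ia)$, for a fixed non-trivial additive character $\chi$, and $\xi_l\ne0$. Averaging over the $\delta_\tau$, we see that it suffices to show that $\sum\xi_ia(x_ig)\ne0$ for almost all $g$.

We can generate a uniform $g$ as $w\,v_l^{-1}\delta_\tau(v)\,\nu$, where $w\in\tilde T$, $v\in U$ and $\tau\in\F^*$ are uniform and $v_i=x_iw$. Here we discard the negligible set of cases in which some $v_i=\infty$, or $v=1$, or $A(v)=0$. The sum becomes
\[
\xi_lA(v)/\tau^*+\sum_{i\ne l}\xi_iA(v_iv_l^{-1}\delta_\tau(v)).
\]
Clearing denominators gives a $\theta$-polynomial of bounded degree in $\tau$, since $\tau^{\theta^2}$ is $\tau$, $\tau^2$ or $\tau^3$. Its value at $0$ is $\xi_lA(v)\prod_{i\ne l}Q(v_iv_l^{-1})\ne0$. So it is non-zero almost everywhere.

Let $j\ge2$. We first show that an irreducible character $\zeta$ of $N$ lying over $\chi_l$ has degree at least $\sqrt{q/3}$. Let $N_1$ be the subgroup on which the first $j-2$ coordinates vanish. The commutator map $N\times N_1\to Z$ is $aa'^\theta-a'a^\theta$ for $j=2$, and $2ab'$ for $j=3$. After composition with $\chi_l$, its radical in $N_1/Z$ has order at most $3$. (It is trivial except for the Suzuki and Ree groups with $j=2$, where it is given by an equation $\xi^\theta a'^p=\xi a'$ with $\xi\ne0$.) On $N_1$ the character $\zeta$ vanishes outside this radical, while $\E_{N_1}|\zeta|^2\ge1$. This gives the bound on the degree.

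By Schur orthogonality, it follows that $\E_{h\in N}|\E\Delta_hf_l|^2\le\sqrt{3/q}$. The Cauchy--Schwarz inequality over cosets of $U$ gives
\[
|\Lambda|^2\le\E_{h\in N}\Lambda(\Delta_hf_0,\dots,\Delta_hf_k).
\]
The functions $\Delta_hf_i$ are $Z$-invariant, so the right side is negligible by $(M_{j-1})$.

\case{Step 3}
Let $Pf$ be the average of $f$ over cosets of $Z$. Call $f$ a \emph{local character} if on each coset of $Z$ it is a multiple of a character of $Z$, which may vary with the coset. We prove the following by induction on $m$.
\begin{quote}
$(H_m)$ If some $Pf_l=0$, and all but at most $m$ of the $f_i$ are local characters, then $\Lambda$ is negligible.
\end{quote}
Once $(H_{k+1})$ is known, we can replace each $f_i$ by $Pf_i$, and $(M_j)$ follows from $(M_{j-1})$.

For $(H_0)$, let $\xi_i(u)$ be the character of $f_i$ at $u$. Call a value of $\xi_i$ rare if it is taken on a proportion less than $\eta$ of $N$. After averaging over $Z$, only those $g$ with $\prod\xi_i(x_ig)=1$ contribute. The indicator of this event is $\E_{z\in Z}\prod\xi_i(x_ig)(z)$. So $(M_{j-1})$ lets us treat the $x_ig$ as independent, and the contribution from rare values is at most $(k+1)\eta$ plus a negligible quantity. The rest of $\Lambda$ splits into at most $\eta^{-k-1}$ terms covered by Step 2. Take $\eta$ to be a small negative power of $q$.

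Now assume $(H_{m-1})$, and let $f_0$ be one of the exceptional functions. We may assume that $l\ne0$. For if $Pf_0=0$, expand the other functions as $Pf_i+(f_i-Pf_i)$, and note that $\Lambda(f_0,Pf_1,\dots,Pf_k)=0$.

Suppose that $|\Lambda|=\delta\ge q^{-c}$, with $c$ sufficiently small. Call a quantity \emph{large} if it is $\gg\delta^{O(1)}$. For a suitable random tuple $v$ we can write
\[
\Lambda=\E_uf_0(u)F(u),\qquad F=\E_vF_v,\qquad F_v(u)=\prod_{i\ge1}f_i(v_iu).
\]
Then $\Lambda(\overline F,f_1,\dots,f_k)=\|F\|_2^2\ge\delta^2$. So $\|F\|_{U^s}$ is large by Step 1. We claim that, for $r\ge1$, if $\|F\|_{U^{r+2}}$ is large then so is $\|F\|_{U^{r+1}}$.

For $h\in Z^r$ write $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$. For a large proportion of the pairs $(uZ,h)$, which we call good, $\Delta_hF$ has a large Fourier coefficient on $uZ$. Define a local character $\phi_h$ as follows. On good cosets it is the corresponding character $\xi_h$, with its phase chosen to make the correlation positive. On other cosets it is zero. Then $\E_{u,h}\Delta_hF(u)\phi_h(u)$ is large.

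Expand the factor $F(uh_1\cdots h_r)$ as an average over $v$. Each other factor of $\Delta_hF(u)$ is independent of some $h_i$. So $r$ applications of the Cauchy--Schwarz inequality show that
\[
\E_{h^0,h^1\in Z^r}\Lambda(\phi',f_1',\dots,f_k')
\]
is large. Here $h^\omega=(h_i^{\omega_i})_i$ and $\phi'=\prod_\omega\mathcal C^{|\omega|}\phi_{h^\omega}$, and $f_i'$ is a product of $Z$-translates of $f_i$ and $\overline{f_i}$. The function $\phi'$ is a local character, and so is $f_i'$ whenever $f_i$ is. By $(H_{m-1})$ we may replace $\phi'$ by $P\phi'$.

Hence, for a large proportion of the triples $(uZ,h^0,h^1)$, all the pairs $(uZ,h^\omega)$ are good and $\xi_{h^0}=\prod_{\omega\ne0}\xi_{h^\omega}^{\pm1}$. Fix $uZ$ and $h^1$, and write $h=h^0$. With arbitrary values at bad pairs, the right side is a product $\kappa_h$ of characters, each independent of some $h_i$. For any such $\kappa_h$, and with norms taken on $uZ$, we have
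\[
\E_h\bigl|\E_z\Delta_hF(uz)\kappa_h(z)\bigr|^2\le\E_{y\in Z}\|\Delta_yF\|_{U^r}\le\|F\|_{U^{r+1}}^2 .
\]
To see the first inequality, expand the square and apply Cauchy--Schwarz in each $h_i$. The left side is large on average, so the claim follows.

Thus $\|F\|_{U^2}$ is large. So $\E F\phi=\Lambda(\phi,f_1,\dots,f_k)$ is large for some local character $\phi$, contradicting $(H_{m-1})$. This completes the case of rank one.

\subsection{The groups of bounded rank}\label{bdd}

The stabilizer of $x_0$ has boundedly many orbits on $X$. One of them contains a big Bruhat cell, and so almost all points; we call it generic. We first reduce to the case in which $x_1,\dots,x_k$ all lie in the generic orbit.

Take the points to be distinct, and let $x_i$, with $i\ge1$, lie in an orbit $O$ of least size. The Cauchy--Schwarz inequality over cosets of $T_{x_i}$ removes $x_i$. It replaces every other $x_l$, including $x_0$, by the pair $x_l,\,x_lh$, with $h\in T_{x_i}$ random. If $O$ is not generic and $O'$ is an orbit with $|O'|\le|O|$, then Lemma \ref{pairs} gives
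\[
\Pr(x_lh\in O')=\Pr(x_lg\in O'\mid x_ig\in O)\le|O'|/n+\sigma,
\]
which is negligible. So we have exchanged one point for boundedly many points in strictly larger orbits. This process ends after boundedly many steps.

Say that a chamber is \emph{nearest} to a vertex if it is strictly closer to that vertex than the other chambers of its $\alpha$-panel are. For a random chamber and a random vertex this has probability at most $1/(q+1)$. Conditioning on generic position at most doubles the probability. So there is a chamber $C_0$ on $x_0$ which is nearest to none of $x_1,\dots,x_k$.

Let $C$ be another chamber of its $\alpha$-panel, and let $U$ be the unipotent radical of the stabilizer of $C$. Fix an apartment containing $C$ and $C_0$, with root groups $U_\alpha\le U$ and $U_{-\alpha}$ for the wall between them. By the Bruhat decomposition, $x_i=y_iu_i$ with $y_i$ in the apartment and $u_i\in U$.

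We can arrange that $x_0u_i\ne x_0$. If $U_\alpha$ fixes $y_i$, multiply $u_i$ on the left by a suitable element of $U_\alpha$. Otherwise $y_i$ lies strictly on the side of the wall containing $C_0$. Then $C_0$ is nearest to $y_i$, so $C_0u_i$ is nearest to $x_i$, and hence $C_0u_i\ne C_0$.

Let $\eta$ be the sum of the positive coroots of the ambient algebraic group, and take $\F=\F_q$, $\theta=1$ and $\lambda=\eta$. For ${}^2F_4(q)$, with Steinberg endomorphism $F$, take instead $\theta=\sqrt{q/2}$ and $\lambda(\tau)=\eta(\tau)F(\eta(\tau))$. After inverting $\lambda$ if necessary, the root coordinates make $U$ a graded group as required by Corollary \ref{move}. The stabilizer of $x_0$ is given by the vanishing of the coordinates belonging to $U_\alpha$.

So $\bx$ reduces to a configuration in $x_0U$. This lies in the orbit of $x_0$ under $\gen{U_\alpha,U_{-\alpha}}$, which acts there as a group of rank one over a field of order at least $q$. Now \S\ref{one} and Lemma \ref{restrict} finish the proof in bounded rank.

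\subsection{The classical groups of large rank}

Now $X$ consists of subspaces of the finite natural module $V$, totally singular if there is a form. Choose $0\ne v_0\in x_0$, and $v_i\in x_i\setminus x_0$ for $i\ge1$.

If there is a form, choose a singular vector $e$ perpendicular to no $v_i$, which is possible as $q$ is large. Scale so that $(v_i,e)=1$, and put $V'=\gen{e,v_0}^\perp$. The unipotent radical $N$ of the stabilizer of $\gen e$ contains elements $u_i$ with $v_0u_i=v_i$.

In the linear case, also choose non-zero linear forms $\phi_i$ vanishing on $x_i$. After scaling, there are a vector $e$ and a linear form $\varepsilon$ with $\varepsilon(e)=0$ and $\phi_i(e)=\varepsilon(v_i)=1$. Put $V'=\ker\varepsilon\cap\ker\phi_0$. The unipotent radical $N$ of the stabilizer of the flag $\gen e\subset\ker\varepsilon$ contains elements $u_i$ carrying $(v_0,\phi_0)$ to $(v_i,\phi_i)$.

In both cases, for $\tau\in\F_q^*$ let $\lambda(\tau)$ multiply $e$ by $\tau^2$ and $v_0$ by $\tau^{-2}$, and fix $V'$ pointwise. The subspaces $x_0$ and $x_iu_i^{-1}$ lie between $\gen{v_0}$ and $\gen{v_0}\oplus V'$, so $\lambda$ fixes them. Also $x_0u_i\ne x_0$, since $v_i\in x_0u_i$. The off-diagonal matrix entries grade $N$, with weights $2$ and $4$. By Corollary \ref{move}, $\bx$ reduces to a configuration $(x_0c_\omega)$ with $c_\omega\in N$. The constants do not depend on $\dim V$, and each $c_\omega-1$ has rank at most $2$.

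There is a decomposition $V=V_1\oplus V_2$, orthogonal if there is a form, with the following properties: $\dim V_1$ is bounded and at least $12$; each $c_\omega$ preserves $V_1$ and is trivial on $V_2$; and $x_0=(x_0\cap V_1)\oplus(x_0\cap V_2)$.

To obtain it when there is a form, take a Witt decomposition $V=(x_0\oplus x_0')\perp V_0$, and project the images of the $c_\omega-1$ to the three summands. Enlarge the first two projections to dually paired subspaces. Enlarge the third to a non-degenerate subspace which is either $V_0$ or of dimension at least $3$. In the linear case write $V=x_0\oplus x_0'$. Split each summand into a part of bounded dimension containing the projected images, and a part killed by all the $c_\omega-1$.

The new configuration lies in the orbit of $x_0$ under the quasisimple classical group of $V_1$. The stabilizer in this group is a maximal parabolic subgroup; in type $\mathrm O^+$ this is ensured by our choice inside $V_0$. So \S\ref{bdd} and Lemma \ref{restrict} complete the proof of Theorem \ref{mix}. \qed

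\section{Regular semigroups}

The first result is the semigroup form of Theorem \ref{main}.

\begin{thm}\label{semi}
Let $G\le\sym$ be transitive, and let $\pi$ have $k$ parts, with $k_0\le k\le n/2$. Suppose that, for each $a$ of kernel type $\pi$, either $\gen{a,G}$ is regular or $\gen{a,G}\setminus G$ is idempotent generated. Then $\alt\le G$ or $G$ is parabolic.
\end{thm}

\begin{proof}
Either hypothesis gives an idempotent of rank $k$ in $\gen{a,G}$. Its square has a factor $aga$ of rank $k$, so $g$ carries the image of $a$ to a section of its kernel. Thus $G$ has the $\pi$-ut property.
\end{proof}

For the converse we must also handle the elements of smaller rank.

\begin{prop}\label{conv}
Let $T\le G$. Suppose that \eqref{disc} is at most $\eta$ for $T$ and all tuples of at most $k$ distinct points, and that the non-trivial irreducible characters of $T$ have degree at least $m$. Let $a$ have rank at most $k$ and kernel classes of size at least $\delta n$, where $\delta^k>\eta+m^{-1/3}$. Then $\gen{a,G}$ is regular, and each element of $\gen{a,G}\setminus G$ is a product of two idempotents of that semigroup.
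\end{prop}

\begin{proof}
Let $b\in\gen{a,G}\setminus G$ have image $\{x_1,\dots,x_l\}$. Each class $A_i=x_ib^{-1}$ contains a translate of a kernel class of $a$. So the set $B$ of $g\in T$ with $x_ig\in A_i$ for all $i$ has density greater than $m^{-1/3}$. For $g\in B$ we have $bgb=b$; hence $b$ is regular, and $bg$ and $gb$ are idempotents. By Gowers \cite{Go}, a set of this density contains elements $g$, $h$ and $gh$. Then $b=(bg)(hb)$.
\end{proof}

For a parabolic group, with $T$ the socle, we have $m\gg q$. So by Theorem \ref{mix}, for large $q$ the proposition applies with $\delta=q^{-c}$, where $c>0$ depends only on $k$.

\begin{proof}[Proof of Theorem \ref{seq}]
For $\alt$ the quantity \eqref{disc} is $O(k^2/n)$, and $m=n-1$ for large $n$. So (5) implies (1), (2) and (4), by Theorem \ref{mix} and Proposition \ref{conv}. Clearly (4) implies (3).

Assume (1), (2) or (3). Apply Theorem \ref{semi} or Theorem \ref{main} to a type with $k_0$ nearly equal parts. It shows that almost all $G_i$ contain the alternating group or are parabolic. It remains to exclude an infinite subsequence of parabolic groups over a fixed field.

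Such groups are classical of dimension tending to infinity, and act on subspaces of a module over $\F_{q'}$, where $q'$ is $q$ or $q^2$. Let $\hat x$ be a Pl\"ucker vector of $x$. For a random linear form $\xi$, the events $\xi(\hat x)=0$ are pairwise independent. So we can choose $\xi$ such that $A=\{x:\xi(\hat x)=0\}$ has density $1/q'+o(1)$. By Lemma \ref{orbit}, there are $E\in\cE$ and $x$ with $|xE|\to\infty$.

The indicator of $X\setminus A$ is $\xi(\hat x)^{q'-1}$, which has degree at most $2q'$ along each member of $\cE$. By Lemmas \ref{source}(1) and \ref{flat}, there is a $k$, depending only on $q$, such that these groups eventually fail the $\pi$-ut property for all $\pi$ with $k$ parts. This contradicts (1) and (2).

Finally choose $e_1,e_2,e_3\in E$ independent modulo the stabilizer of $x$. Since the level is at most $2$, we have $\hat x(e_1-1)(e_2-1)(e_3-1)=0$. This is a linear relation, with non-zero coefficients, among eight distinct points. The same holds for their images under $G_i$, as $\cE$ is invariant. So no element maps seven of them into $A$ and the eighth outside $A$. Since we may take $k_0\ge8$, this contradicts (3).
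\end{proof}

\section{Problems}

The constant $k_0$ given by our proof is very large. We would like to know how it compares with the threshold $6$ of Theorem \ref{old}.

\begin{problem}
Find the least values of $k_0$ for which Theorem \ref{main} and Theorem \ref{seq} hold.
\end{problem}

For large $k$, what remains of the kernel type problem concerns parabolic groups alone.

\begin{problem}
For which $\pi$ does a given parabolic group have the $\pi$-ut property? In particular, decide this for $\mathrm{PGL}(2,q)$ when $\pi$ has one part equal to $1$ and the others nearly equal.
\end{problem}

The last question is for experts in additive combinatorics.

\begin{problem}
Can the exponent $c$ in Theorem \ref{mix} be chosen independently of $k$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ABC} J. Ara\'ujo, W. Bentz and P. J. Cameron, The existential transversal property: a generalization of homogeneity and its impact on semigroups, arXiv:1808.06085.
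\bibitem{AC} J. Ara\'ujo and P. J. Cameron, Two generalizations of homogeneity in groups with applications to regular semigroups, arXiv:1204.2195.
\bibitem{AC2} J. Ara\'ujo and P. J. Cameron, Primitive groups, road closures, and idempotent generation, arXiv:1611.08233.
\bibitem{AMS} J. Ara\'ujo, J. D. Mitchell and C. Schneider, Groups that together with any transformation generate regular semigroups or idempotent generated semigroups, \emph{J. Algebra} 343 (2011).
\bibitem{Be} V. Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam. Systems} 7 (1987).
\bibitem{BM} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, \emph{J. Reine Angew. Math.} 395 (1989).
\bibitem{DW} T. De Medts and R. M. Weiss, The norm of a Ree group, \emph{Nagoya Math. J.} 199 (2010).
\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge, 1991.
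\bibitem{DiMo} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{Gl} D. Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} 174 (1995).
\bibitem{Go} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008).
\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, \emph{Duke Math. J.} 161 (2012).
\bibitem{GT} R. M. Guralnick and P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, \emph{Represent. Theory} 9 (2005).
\bibitem{Ha} M. E. Harris, On the $p$-deficiency class of a finite group, \emph{J. Algebra} 94 (1985).
\bibitem{Ka} M. Kassabov, Subspace arrangements and property T, \emph{Groups Geom. Dyn.} 5 (2011).
\bibitem{KM} R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013).
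\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge, 1990.
\bibitem{KST} A. Kleshchev, P. Sin and P. H. Tiep, Representations of the alternating group which are irreducible over subgroups. II, arXiv:1405.3324.
\bibitem{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{Led} F. Ledrappier, Un champ markovien peut \^etre d'entropie nulle et m\'elangeant, \emph{C. R. Acad. Sci. Paris} 287 (1978).
\bibitem{Lei} A. Leibman, Multiple recurrence theorem for measure preserving actions of a nilpotent group, \emph{Geom. Funct. Anal.} 8 (1998).
\bibitem{Li} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} 50 (1985).
\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002).
\bibitem{Pe} S. Peluse, On the polynomial Szemer\'edi theorem in finite fields, \emph{Duke Math. J.} 168 (2019).
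\bibitem{PP} S. Peluse and S. Prendiville, Quantitative bounds in the nonlinear Roth theorem, \emph{Invent. Math.} 238 (2024).
\bibitem{Se} G. M. Seitz, The maximal subgroups of classical algebraic groups, \emph{Mem. Amer. Math. Soc.} 365 (1987).
\bibitem{Ta} T. Tao, Mixing for progressions in nonabelian groups, \emph{Forum Math. Sigma} 1 (2013).
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge, 2006.
\end{thebibliography}

\end{document}
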